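\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\bdy}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Sweepouts of 3--manifolds and their double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, orientable, non-Haken 3--manifold and let $N$ be a double cover of $M$, possibly branched. We prove that the Heegaard genera satisfy
\[ g(M)\le g(N)+1. \]
This bound is sharp. It establishes a conjecture of Shalen for double covers of non-Haken manifolds, and replaces the bound $4g(N)-3$ that Rieck and Rubinstein obtained when $N$ is non-Haken. For arbitrary $M$ we prove the corresponding inequality for the width of sweepouts. The method is to project a sweepout of $N$ to $M$, compress the images, and label what remains.
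\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface lifts to a Heegaard surface in every finite covering space. So if $N$ is a $d$--sheeted cover of a closed, orientable 3--manifold $M$, the Heegaard genera satisfy
\[ g(N)-1\le d\,(g(M)-1). \]
This paper is about how small $g(N)$ can be.

It can be smaller than $g(M)$. Reid \cite{Reid} found a hyperbolic example with $g(M)=3$ and $g(N)=2$. Rubinstein observed that a one-sided surface in $M$, whose complement is a handlebody of genus $g$, gives a splitting of genus $g+1$ for $M$ and a splitting of genus $g$ for a double cover; see \cite[4.5]{Shalen}. Covers of torus bundles that lower the genus are studied by N\'u\~nez, Ram\'irez-Losada and Remigio-Ju\'arez \cite{NRR}. In all of these examples the drop is just one, in agreement with the following conjecture of Shalen \cite[Conjecture 4.3]{Shalen}.

\medskip
\noindent{\bf Conjecture}\quad{\sl If $M$ is a compact, orientable, hyperbolic 3--manifold and $N$ is a finite cover of $M$, then $g(M)\le g(N)+1$.}
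\medskip

The result that Shalen singles out as the best step towards the conjecture is due to Rieck and Rubinstein \cite{RR}. It concerns double covers, and for hyperbolic $N$ it reads as follows.

\medskip
\noindent{\bf Theorem}\quad{\sl Suppose that $N\to M$ is a double cover, possibly branched, and that $N$ has a strongly irreducible Heegaard surface of genus $g$. Then $g(M)\le 4g-3$. In particular, if $N$ is non-Haken then
\[ g(M)\le 4g(N)-3. \]}

In Section~\ref{s:genus} we obtain the conjectured bound for double covers of non-Haken manifolds. Here is the main case of Theorem~\ref{t:genus}.

\medskip
\noindent{\bf Theorem \ref{t:genus}$'$}\quad{\sl Suppose that $M$ is a closed, orientable, non-Haken 3--manifold and that $N\to M$ is a double cover, possibly branched. Then
\[ g(M)\le g(N)+1. \]}

The cover $N$ may be Haken, and its minimal genus splittings may be weakly reducible. Equality occurs for infinitely many hyperbolic $M$ (Example~\ref{e:sharp}). The inequality also holds for small manifolds with one cusp (Corollary~\ref{c:cusp}). For a free involution of a non-Haken manifold $N$ we get an invariant Heegaard surface of genus at most $2g(N)+1$ (Corollary~\ref{c:invariant}), where \cite{RR} gives $8g(N)-7$.

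We deduce these from an inequality that holds for all closed, orientable 3--manifolds. Let $w(M)$ be the least $k$ such that $M$ is swept out by surfaces of complexity $\chi_-\le k$. Precise definitions are in Section~\ref{s:defs}.

\medskip
\noindent{\bf Theorem \ref{t:width}}\quad{\sl If $N\to M$ is a double cover, possibly branched, then $w(M)\le w(N)+2$.}
\medskip

We do not prove Shalen's conjecture in its full generality. Our argument does not apply to covers of odd degree, and for a tower of $n$ double covers it gives only $g(M)\le g(N)+n$. When $M$ is Haken it bounds the width but not the genus, so it does not contain that case of the theorem of Rieck and Rubinstein.

The proof resembles an argument of Bachman, Schleimer and Sedgwick \cite[Lemma 3.3]{BSS}. They pass a sweepout across a second surface and study the complementary pieces in place of the intersection curves. They make the pieces incompressible where possible, label the levels, and find that a change of label occurs at a saddle, where a single unit of Euler characteristic is at stake. For us, as in \cite{RR}, the second surface is the image of the first under the covering involution $\tau$. The piece we follow is $X\cup\tau X$, where $X$ is the part of $N$ already swept out. Its boundary can have enormous genus. However, once that boundary has been made incompressible, its projection to $M$ is no more complicated than $\bdy X$ (Lemma~\ref{l:image}), and passing a saddle costs only one handle (Lemma~\ref{l:handle}). Our labels record which side of a low genus surface in $M$ is the small one. That device is modelled on the tangles of Robertson and Seymour \cite{RS}, which Lunel and de Mesmay \cite{LdM} have adapted to sweepouts of knots.

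\section{Definitions}\label{s:defs}

Manifolds are smooth, compact and orientable, and corners are rounded without comment. The letters $M$ and $N$ denote closed, connected 3--manifolds, except in Corollary~\ref{c:cusp}.

\subsection{Surfaces and disks}

Let $F$ be a closed surface in a 3--manifold. Its \emph{complexity} $\chi_-(F)$ is the sum of $\max\{0,-\chi(F')\}$ over the components $F'$ of $F$. A \emph{disk for} $F$ is an embedded disk $D$ with $D\cap F=\bdy D$. It is a \emph{compressing disk} if $\bdy D$ bounds no disk in $F$. Let $\eta(D)=D\times I$ be a thickening that meets $F$ in $\bdy D\times I$, and let $F_D$ be the result of replacing this annulus by $D\times\bdy I$. Then
\[ \chi_-(F)-2\le\chi_-(F_D)\le\chi_-(F). \]
If $D$ is not a compressing disk then $F_D$ consists of a copy of $F$ and a sphere, and the complexity is unchanged.

We call $F$ \emph{incompressible} if it has no compressing disk. Thus spheres count as incompressible. We call $M$ \emph{non-Haken} if it is irreducible and contains no connected incompressible surface of positive genus. A connected, separating surface is \emph{strongly irreducible} if it compresses to both sides and no two compressing disks on opposite sides are disjoint.

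The next lemma is a standard consequence of Casson and Gordon \cite[Theorem 2.1]{CG}; see also Scharlemann \cite[Lemma 5.5]{Sch}.

\begin{lemma}\label{l:CG}
Let $F\subset M$ be strongly irreducible. Compress $F$ as far as possible into each of its two sides, keeping any spheres that arise, and let $Y$ be the submanifold between the two resulting surfaces. Then every component of $\bdy Y$ is incompressible in $M$.
\end{lemma}

We also need the Handle Addition Lemma.

\begin{lemma}[Jaco \cite{Jaco}]\label{l:Jaco}
Let $Q$ be a 3--manifold with compressible boundary, and let $\gamma\subset\bdy Q$ be a simple closed curve that meets every compressing disk for $\bdy Q$. Then attaching a 2--handle along $\gamma$ gives a manifold with incompressible boundary.
\end{lemma}

This is often stated for connected, irreducible $Q$. The general case follows by applying it to the prime summand that contains $\gamma$.

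\subsection{Regions and sweepouts}

A \emph{region} in $M$ is a compact submanifold of codimension zero. It may be empty or disconnected. Two regions are \emph{adjacent} if they are isotopic in $M$, or if one is obtained from the other by attaching a single handle inside $M$. Regions $X$ and $X'$ are \emph{$k$--equivalent} if there is a sequence
\[ X=X_0,\ X_1,\ \dots,\ X_n=X' \]
in which consecutive regions are adjacent and $\chi_-(\bdy X_i)\le k$ for all $i$.

A \emph{sweepout} of $M$ is a sequence of regions from $\emptyset$ to $M$ with consecutive terms adjacent. The regions need not be nested. The \emph{width} $w(M)$ is the least $k\ge 0$ for which $\emptyset$ is $k$--equivalent to $M$. This is a variant, allowing backtracking, of the width of Scharlemann and Thompson \cite{ST}. The handle structure given by a minimal genus Heegaard splitting shows that
\begin{equation}\label{e:wg}
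w(M)\le\max\{0,\,2g(M)-2\}.
\end{equation}

\subsection{Double covers}

A \emph{double cover, possibly branched,} is the quotient map $p\colon N\to M=N/\tau$ of a smooth, orientation-preserving involution $\tau$ other than the identity. The fixed set of $\tau$ is a link, which is empty in the unbranched case. A region $X\subset N$ is \emph{generic} if $\bdy X$ is transverse to $\tau(\bdy X)$. Any region becomes generic after a small isotopy. If $X$ is generic then $X\cup\tau X$ is a region in $N$, and its quotient $p(X)$ is a region in $M$.

We use the Equivariant Loop Theorem in the following form.

\begin{lemma}[Meeks--Yau \cite{MY}]\label{l:MY}
If $\tau$ is a smooth involution of a 3--manifold with compressible boundary, then the boundary has a compressing disk $D$ such that $\tau D=D$ or $\tau D\cap D=\emptyset$.
\end{lemma}

\section{Labelling sweepouts}\label{s:label}

This section converts a bound on width into a bound on genus. Covering spaces play no part in it.

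\begin{lemma}\label{l:label}
Suppose that $M$ is irreducible and that $w(M)\le 2h-2$, where $h\ge1$. Then either
\begin{itemize}
\item $g(M)\le h$, or
\item $M$ contains a connected incompressible surface whose genus is positive and at most $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that both conclusions fail. Then $M$ is not $S^3$, so every sphere in $M$ bounds exactly one ball. We add regions as 3--chains with coefficients in $\ZZ/2$. The first task is to choose a small side for each surface of low genus.

\begin{claim}\label{c:side}
To each connected surface $F\subset M$ of genus at most $h$ we can assign a region $s(F)$ with boundary $F$ so that the following hold. For a disconnected surface, $s$ denotes the sum over its components.
\begin{enumerate}
\item[(a)] $s(\phi F)=\phi(s(F))$ for every diffeomorphism $\phi$ of $M$.
\item[(b)] If $F$ lies in the interior of a ball $B$, then so does $s(F)$.
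\item[(c)] $s(F)=s(F_D)+\eta(D)$ for every disk $D$ for $F$.
\end{enumerate}
\end{claim}

\begin{proof}
We induct on the genus. In each genus we first define $s$ and check (a), (b), and the case of (c) in which $D$ is a compressing disk. The other case of (c) is treated at the end.

If $F$ is a sphere, let $s(F)$ be the ball that it bounds. Then (a) and (b) hold, and there are no compressing disks.

Now let $F$ have positive genus, and suppose that the claim holds in all smaller genera. By assumption $F$ is compressible. For each compressing disk $D$ set
\[ s_D=s(F_D)+\eta(D). \]
This chain has boundary $F$. So $F$ separates, and $s_D$ is one of its two sides. We show that $s_D$ does not depend on $D$.

Suppose first that $D$ and $E$ are disjoint compressing disks. Let $F_{D,E}$ be the result of surgering $F$ along both. Applying (c) to $F_D$ and to $F_E$ gives
\[ s_D=s(F_{D,E})+\eta(E)+\eta(D)=s_E. \]

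Suppose next that $D$ and $E$ lie on the same side of $F$ and meet transversely. Surger $D$ along an innermost circle of $D\cap E$ in $E$, or along an outermost arc if there are no circles. At least one resulting disk is a compressing disk. After a small push it is disjoint from $D$ and meets $E$ in fewer components. Repeating this, and using the previous paragraph, we find $s_D=s_E$.

Suppose next that $F$ lies in the interior of a ball $B$. Surgering any compressing disk $D$ along $\bdy B$ gives a compressing disk $D'\subset B$ on the same side of $F$. Then $s_D=s_{D'}$, and $s_{D'}\subset B$ by (b) for $F_{D'}$. Only one side of $F$ lies in $B$, so in this case all of the $s_D$ agree.

Thus, if two of the $s_D$ differ, $F$ is strongly irreducible and does not lie in a ball. Let $Y$ be the submanifold of Lemma~\ref{l:CG}. The components of $\bdy Y$ are incompressible and have genus at most $h$, so they are spheres. The balls they bound do not contain $F$, and hence are the complementary components of $Y$. It follows that both sides of $F$ are handlebodies. This contradicts $g(M)>h$.

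Define $s(F)$ to be the common value of the $s_D$. Property (a) is inherited from smaller genus, we have just checked (b), and (c) holds for compressing disks by definition.

Finally, let $F$ have any genus at most $h$, and let $D$ be a disk for $F$ that is not a compressing disk. Then $F_D=F'\cup S$, where $S$ is a sphere and $F'$ has the same genus as $F$. If $F'$ lies outside the ball $s(S)$, then $F$ is obtained from $F'$ by an isotopy across the ball $s(S)\cup\eta(D)$, and (c) follows from (a). If $F'$ lies inside $s(S)$, then $F$, $F'$, $S$ and $\eta(D)$ all lie in a slightly larger ball. By (b), the 3--cycle $s(F)+s(F')+s(S)+\eta(D)$ lies in that ball too. So it is zero, which is (c).
\end{proof}

Let $X$ be a region with $\chi_-(\bdy X)\le 2h-2$. Every component of $\bdy X$ has genus at most $h$, so we may form the 3--cycle $X+s(\bdy X)$. Give $X$ the label $0$ if this cycle is zero, and the label $1$ if it is all of $M$.

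\begin{claim}\label{c:constant}
Adjacent regions whose boundaries have complexity at most $2h-2$ receive the same label.
\end{claim}

\begin{proof}
For isotopic regions this follows from (a). Attaching a 0--handle or 3--handle $B$ adds $B$ to $X$, and adds $s(\bdy B)=B$ to $s(\bdy X)$. If the regions differ by a 1--handle or a 2--handle, then that handle has the form $\eta(D)$, and one of the two boundaries is obtained from the other by surgery along $D$. By (c), both $X$ and $s(\bdy X)$ change by $\eta(D)$. In every case $X+s(\bdy X)$ is unchanged.
\end{proof}

The empty region has label $0$ and $M$ has label $1$. By Claim~\ref{c:constant} they are not $(2h-2)$--equivalent. This contradicts the hypothesis on $w(M)$, and Lemma~\ref{l:label} is proved.
\end{proof}

\section{The width of a quotient}\label{s:width}

We now turn to covers. Our aim in this section is the following.

\begin{theorem}\label{t:width}
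If $N\to M$ is a double cover, possibly branched, then
\[ w(M)\le w(N)+2. \]
\end{theorem}

A sweepout of $N$ will project to a sweepout of $M$, but with no bound on its complexity. To recover a bound we discard the compressible part of each region.

\begin{define}
A \emph{disk system} $\cD$ in a region $X$ is a finite union of disjoint, properly embedded disks, not necessarily essential. Write $X|\cD$ for the region obtained by cutting $X$ along $\cD$. The system is \emph{complete} if the boundary of $X|\cD$ is incompressible in $X|\cD$. A \emph{core} of $X$ is a region isotopic to $X|\cD$ for some complete system $\cD$.
\end{define}

Cores exist, since a boundary can be compressed only finitely many times. If $X'$ is obtained from $X$ by cutting along disks, then every core of $X'$ is a core of $X$. Cutting along a disk removes a 1--handle and does not increase complexity. So $X$ is $\chi_-(\bdy X)$--equivalent to each of its cores.

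The next lemma is a form of the uniqueness of the characteristic compression body, Bonahon \cite{Bonahon}. We include a proof because our regions may be reducible.

\begin{lemma}\label{l:core}
The boundaries of all cores of $X$ have the same complexity, which we denote by $\kappa(X)$. Any two cores of $X$ are $\kappa(X)$--equivalent.
\end{lemma}

\begin{proof}
Let $\cD$ and $\cE$ be complete systems. Suppose first that they are disjoint. Then each curve of $\bdy\cE$ is inessential in $\bdy(X|\cD)$. So cutting $X|\cD$ along the disks of $\cE$, one at a time, only adds spheres to the boundary. The same is true with $\cD$ and $\cE$ exchanged. Hence $X|\cD$ and $X|\cE$ are both joined to $X|(\cD\cup\cE)$ through regions of constant boundary complexity.

In general, make $\cD$ and $\cE$ transverse and induct on $|\cD\cap\cE|$. Choose a circle of intersection that is innermost in $\cE$, or an outermost arc if there are no circles. Use the subdisk of $\cE$ that it cuts off to surger the disk $D$ of $\cD$ which it meets. This gives one new disk in the case of a circle and two in the case of an arc. Let $\cD'$ be the result of replacing $D$ by these. After a small push, $\cD'$ is disjoint from $\cD$ and $|\cD'\cap\cE|<|\cD\cap\cE|$.

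It remains to see that $\cD'$ is complete. By the Loop Theorem, a system is complete exactly when each boundary component of the cut manifold is $\pi_1$--injective in $X$. The curve $\bdy D$ is either parallel to the new curve, or cobounds a pair of pants with the two new curves. So every curve of $\bdy\cD$ is inessential in $\bdy(X|\cD')$. Every curve of $\bdy\cD'$ is inessential in $\bdy(X|\cD)$, as $\cD$ is complete. Thus each of these two surfaces agrees with $\bdy(X|(\cD\cup\cD'))$ up to adding spheres and exchanging subdisks. Neither operation affects $\pi_1$--injectivity in $X$, so $\cD'$ is complete.
\end{proof}

In particular $\kappa(X)\le\chi_-(\bdy X)$, and $\kappa$ is unchanged by cutting along disks. The union of two regions can have very complicated boundary, but its core cannot.

\begin{lemma}\label{l:union}
If $X$ and $Y$ are regions in $N$ with transverse boundaries, then
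\[ \kappa(X\cup Y)\le\chi_-(\bdy X)+\chi_-(\bdy Y). \]
\end{lemma}

\begin{proof}
The curves of $\bdy X\cap\bdy Y$ cut $\bdy X$ and $\bdy Y$ into pieces, which we call \emph{patches}. We induct on the number of curves.

Suppose that no patch is a disk. Then every patch with boundary has non-positive Euler characteristic. So the complexity of any closed surface assembled from patches is the sum of $\max\{0,-\chi(P)\}$ over its patches $P$. The surface $\bdy(X\cup Y)$ is assembled from some of the patches of $\bdy X$ and some of the patches of $\bdy Y$. Therefore
\[ \kappa(X\cup Y)\le\chi_-(\bdy(X\cup Y))\le\chi_-(\bdy X)+\chi_-(\bdy Y). \]

Suppose instead that some patch $D$ is a disk. By symmetry we may take $D\subset\bdy X$. Then $D$ is a disk for $\bdy Y$. Write $\eta(D)=D\times[-1,1]$, where $\eta(D)\cap X=D\times[-1,0]$.

If $D$ lies in $Y$, let $Y'$ be the result of removing $\eta(D)$ from $Y$. Then $X\cup Y'$ is obtained from $X\cup Y$ by cutting along the disk $D\times\{1/2\}$.

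If $D$ lies outside $Y$, let $Y'=Y\cup\eta(D)$. Then $X\cup Y'$ is obtained from $X\cup Y$ by attaching the ball $D\times[0,1]$ along the disk $(D\times\{0\})\cup(\bdy D\times[0,1])$. So these two regions are isotopic.

In both cases $\kappa(X\cup Y')=\kappa(X\cup Y)$. Also $\bdy Y'=(\bdy Y)_D$, so $\chi_-(\bdy Y')\le\chi_-(\bdy Y)$. The curve $\bdy D$ has disappeared from the intersection and no new curve has appeared. The lemma follows by induction.
\end{proof}

This is the step that restricts us to degree two. There is no such inequality for three regions, as every region is a union of three regions bounded by spheres: take the 0--handles together with the 3--handles, then the 1--handles, then the 2--handles, of a handle decomposition.

For the rest of this section fix $p\colon N\to M=N/\tau$.

\begin{lemma}\label{l:image}
If $X\subset N$ is generic, then $\kappa(p(X))\le\chi_-(\bdy X)$.
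\end{lemma}

\begin{proof}
Let $Z=X\cup\tau X$. If $\bdy Z$ is compressible in $Z$, choose a compressing disk $D$ as in Lemma~\ref{l:MY}. If $\tau$ preserves $D$ and exchanges its two sides, replace $D$ by a parallel copy. Now either $D$ is disjoint from $\tau D$, or $\tau$ rotates $D$ about an interior point. In either case $p(D)$ is a properly embedded disk in $p(X)$. Cutting $Z$ along $D\cup\tau D$ has the effect of cutting $p(X)$ along $p(D)$.

After finitely many such cuts we reach an invariant core $Z'$ of $Z$, whose image $p(Z')$ is obtained from $p(X)$ by cutting along disks. The map $\bdy Z'\to\bdy p(Z')$ is a double cover of closed surfaces, branched over finitely many points. By the Riemann--Hurwitz formula and Lemma~\ref{l:union},
\[ \kappa(p(X))\le\chi_-(\bdy p(Z'))\le\tfrac12\chi_-(\bdy Z')=\tfrac12\kappa(Z)\le\chi_-(\bdy X). \qedhere \]
\end{proof}

We must also pass from the core of one region to the core of the next. This is where the additive constant in Theorem~\ref{t:width} arises.

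\begin{lemma}\label{l:handle}
Suppose that $U$ and $U'$ are adjacent regions with $\kappa(U)\le k$ and $\kappa(U')\le k$. Then every core of $U$ is $(k+2)$--equivalent to every core of $U'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:core} it is enough to treat one core of each. Isotopic regions have the same cores, so suppose that $U'$ is obtained from $U$ by attaching a handle.

If it is a 1--handle, then a core of $U$ is a core of $U'$. If it is a 0--handle or a 3--handle, choose a complete system for $U$ that misses the sphere components of $\bdy U$. Attaching the same handle to the resulting core gives a core of $U'$.

Suppose that it is a 2--handle, attached along $\gamma$. Cut $U$ along compressing disks that miss $\gamma$ for as long as there are any, and call the result $Q$. Let $Q'$ be the union of $Q$ and the 2--handle. Then $Q'$ is obtained from $U'$ by cutting along disks. There are two cases.

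If $\bdy Q$ is incompressible in $Q$, then $Q$ is a core of $U$, and
\[ \chi_-(\bdy Q')\le\chi_-(\bdy Q)\le k. \]
So $Q$ is $k$--equivalent to $Q'$, and hence to a core of $Q'$. This is a core of $U'$.

If $\bdy Q$ is compressible in $Q$, then every compressing disk meets $\gamma$. By Lemma~\ref{l:Jaco}, $Q'$ has incompressible boundary. So $Q'$ is a core of $U'$, and
\[ \chi_-(\bdy Q)\le\chi_-(\bdy Q')+2\le k+2. \]
So $Q'$ is $(k+2)$--equivalent to $Q$, and hence to a core of $Q$. This is a core of $U$.
\end{proof}

The last ingredient is general position.

\begin{lemma}\label{l:project}
If $w(N)\le k$, then $M$ has a sweepout in which every region has the form $p(X)$, where $X\subset N$ is generic and $\chi_-(\bdy X)\le k$.
\end{lemma}

\begin{proof}
Take a sweepout of $N$ with all complexities at most $k$. An isotopy can be broken into steps so small that each consists of adding a collar and then removing one. So we may assume that, in one order or the other, any two consecutive regions are sublevel sets $X_a\subset X_b$ of a Morse function $f\colon N\to\RR$ with at most one critical point between the regular levels $a$ and $b$. Here $X_t=\{f\le t\}$. Thus $\chi_-(\bdy X_t)\le k$ for every regular $t\in[a,b]$. After small isotopies we may also assume that all regions of the sweepout are generic. It suffices to join $p(X_a)$ to $p(X_b)$ by regions of the required form.

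Write $f=m+z$, where
\[ m=\tfrac12(f+f\circ\tau),\qquad z=\tfrac12(f-f\circ\tau), \]
and let $K=z^{-1}(0)$. Perturb $f$ so that the following hold.
\begin{enumerate}
\item Zero is a regular value of $z$, and no critical point of $f$ lies on the surface $K$.
\item The function $f|_K=m|_K$ is Morse.
\item The critical points of $f$, and the $\tau$--orbits of critical points of $f|_K$, all lie at different levels.
\end{enumerate}
Away from the fixed set of $\tau$, the first condition is generic because $f$ can be varied independently near $x$ and near $\tau x$. Along the fixed set, $dz$ is a section of a plane bundle over a link, so generically it has no zeros. The other two conditions are then obtained by adding a small invariant function, which does not alter $z$. As $X_a$ and $X_b$ are generic, a sufficiently small perturbation changes $p(X_a)$ and $p(X_b)$ only by isotopies.

Call $t$ \emph{critical} if it is a critical value of $f$ or of $f|_K$. The surfaces $\bdy X_t$ and $\tau(\bdy X_t)$ meet in $K\cap f^{-1}(t)$, and they are transverse where $dm$ and $dz$ are independent. So $X_t$ is generic whenever $t$ is not critical. We have
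\[ X_t\cup\tau X_t=\{\,m-|z|\le t\,\}, \]
and between critical levels this region changes by an equivariant isotopy.

\begin{claim}\label{c:critical}
As $t$ passes a critical level $t_0$, the region $p(X_t)$ changes by an isotopy or by the attachment of one handle.
\end{claim}

\begin{proof}
Suppose that $t_0=f(y)$ for a critical point $y$ of $f$. If $z(y)>0$, then $y$ already lies in the interior of $\tau X_{t_0}$ and nothing happens. If $z(y)<0$, then handles are attached at $y$ and at $\tau y$, and these project to a single handle.

Suppose that $t_0=f(y)$ for a critical point $y$ of $f|_K$. This is a tangency between $\bdy X_{t_0}$ and its image. Near $y$ choose coordinates $(u_1,u_2,z)$ in which
\[ m=t_0+q(u)+cz,\qquad q(u)=\pm u_1^2\pm u_2^2, \]
where $c$ is a smooth function. Neither $f$ nor $f\circ\tau$ is critical at $y$, so $c(y)\ne\pm1$.

If $|c(y)|>1$, then $m-|z|$ is strictly monotone in $z$ near $y$, and the region changes by an isotopy. If $|c(y)|<1$, then reparametrizing $z$ on each side of $K$ turns $m-|z|$ into
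\[ t_0+q(u)-|z|. \]
So a handle is attached at $y$, whose core is spanned by the $z$--direction and the negative directions of $q$. When $\tau y\ne y$, the handles at $y$ and $\tau y$ project to a single handle.

When $\tau y=y$ we have $c(y)=0$, and the coordinates may be chosen so that $\tau(u_1,u_2,z)=(u_1,-u_2,-z)$. If $u_2$ is a negative direction of $q$, then $\tau$ rotates the core, and the handle projects to a handle of the same index. If not, then $\tau$ reflects the core. In that case the handle projects to a ball attached along a disk, and $p(X_t)$ changes by an isotopy.
\end{proof}

Choosing one value of $t$ between each pair of consecutive critical levels in $[a,b]$, along with $a$ and $b$, gives the required sequence.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{t:width}]
Let $k=w(N)$, and let $\emptyset=U_0,U_1,\dots,U_n=M$ be the sweepout given by Lemma~\ref{l:project}. By Lemma~\ref{l:image} we have $\kappa(U_i)\le k$ for every $i$. By Lemma~\ref{l:handle}, the cores of $U_i$ and $U_{i+1}$ are $(k+2)$--equivalent. The regions $\emptyset$ and $M$ are their own cores, so $w(M)\le k+2$.
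\end{proof}

\section{Covers of non-Haken manifolds}\label{s:genus}

We now combine the two preceding sections. Since Theorem~\ref{t:width} has no hypothesis on the base, it can be applied repeatedly, even when the intermediate covers are Haken.

\begin{theorem}\label{t:genus}
Let $M$ be a closed, orientable, irreducible 3--manifold. Suppose that $N\to M$ is a composition of $n\ge1$ double covers, each possibly branched. Then either
\begin{enumerate}
\item $g(M)\le g(N)+n$, or
\item $M$ contains a connected incompressible surface whose genus is positive and at most $g(N)+n$.
\end{enumerate}
In particular, if $M$ is non-Haken and $N$ is a double cover of $M$, then
\[ g(M)\le g(N)+1. \]
\end{theorem}

\begin{proof}
Let $N\to N'$ be the first of the double covers. We claim that $w(N')\le 2g(N)$. If $g(N)\ge1$, this follows from Inequality~\eqref{e:wg} and Theorem~\ref{t:width}. If $g(N)=0$, then $N'$ is $\RR P^3$ or $S^3$, by the theorems of Livesay \cite{Livesay} and Waldhausen \cite{Wald} on involutions of the 3--sphere. So again the claim holds, by \eqref{e:wg}.

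Applying Theorem~\ref{t:width} to the remaining $n-1$ covers gives
\[ w(M)\le 2(g(N)+n)-2. \]
Now apply Lemma~\ref{l:label} with $h=g(N)+n$.
\end{proof}

The theorem applies to every cover whose monodromy group is a 2--group, since such a cover factors into double covers. We record two further consequences.

\begin{corollary}\label{c:invariant}
If $N$ is non-Haken and $\tau$ is a free, orientation-preserving involution of $N$, then $N$ has a $\tau$--invariant Heegaard surface of genus at most $2g(N)+1$.
\end{corollary}

\begin{proof}
Essential spheres and incompressible surfaces lift to $N$, so $N/\tau$ is non-Haken. By Theorem~\ref{t:genus} it has a Heegaard surface of genus at most $g(N)+1$. The preimage of this surface is invariant and has genus at most $2g(N)+1$.
\end{proof}

A manifold with boundary is \emph{small} if it is irreducible and each closed incompressible surface of positive genus in it is boundary parallel. By Hatcher \cite{Hatcher}, a small manifold whose boundary is one incompressible torus has only finitely many boundary slopes. Hence all but finitely many of its Dehn fillings are non-Haken.

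\begin{corollary}\label{c:cusp}
Let $M$ be the compact core of an orientable, finite volume hyperbolic 3--manifold with one cusp, and suppose that $M$ is small. If $N$ is a connected double cover of $M$, then $g(M)\le g(N)+1$.
\end{corollary}

\begin{proof}
By Moriah and Rubinstein \cite{MR}, infinitely many Dehn fillings of $M$ have Heegaard genus $g(M)$. Choose such a filling $M'$ that is non-Haken. The cover $N\to M$ extends to a double cover $N'\to M'$, which is branched over the core of the filling torus if the filling slope does not lift. The manifold $N'$ is a Dehn filling of $N$, so $g(N')\le g(N)$. By Theorem~\ref{t:genus},
\[ g(M)=g(M')\le g(N')+1\le g(N)+1. \qedhere \]
\end{proof}

Finally, the additive constant cannot be removed, even for hyperbolic non-Haken manifolds. The following is an instance of Rubinstein's construction \cite[4.5]{Shalen} in which the genera can be read off from homology.

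\begin{example}\label{e:sharp}
Let $E$ be the punctured torus bundle with monodromy
$\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$.
It is hyperbolic, and it is small by Culler, Jaco and Rubinstein \cite{CJR} or Floyd and Hatcher \cite{FH}. Let $\lambda$ be the boundary of a fiber and let $\mu\subset\bdy E$ be a curve meeting $\lambda$ once. For odd $q$ let $M_q$ be the filling of $E$ along $2\mu+q\lambda$. For all but finitely many such $q$, the manifold $M_q$ is hyperbolic and non-Haken.

The monodromy is the identity modulo $2$, so $H_1(E;\ZZ/2)$ has dimension three. The filling slope vanishes in this group, because $\lambda$ is null-homologous. Hence $g(M_q)\ge3$.

On the other hand, consider the double cover of $E$ that unwraps the base circle. The filling slope lifts to a curve meeting the boundary of a fiber once. So $M_q$ has an unbranched double cover $N_q$ which is an open book with punctured torus pages. The union of two pages is a Heegaard surface of genus two. Together with Theorem~\ref{t:genus} this gives
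\[ g(M_q)=3,\qquad g(N_q)=2. \]
\end{example}

\end{document}
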